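\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\rH}{{\rm H}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}

\begin{document}

\title{Weightless functions on a $p$-adic group: a conjecture of Bezrukavnikov and Kazhdan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction.}

\bigskip

Let $F$ be a finite extension of ${\mathbb Q}_p$ and let $G$ be a connected reductive group over $F$. Harish-Chandra proved that a test function on $G$ whose regular semisimple orbital integrals vanish is a finite sum of functions $f-{}^gf$. This article concerns the corresponding statement for weighted orbital integrals. These are not invariant under conjugation. They become so on the space $\cK$ of test functions $f$ such that
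$$\int_{U_P}f(pu)\,du=0$$
for every proper parabolic subgroup $P$ and every $p\in P$. Such functions are called very cuspidal in [W1], strongly cuspidal in [BP] and weightless in [BK]. The weighted orbital integrals of $f\in\cK$ are the values of a function $\theta_f$. Waldspurger showed that $\theta_f$ is a quasi-character, which means that it has the same local shape as a character. We thus have a map
$$(1)\qquad \theta:\cK_G\to QC_c(G)$$
from the coinvariants of $\cK$ to the quasi-characters that are compactly supported modulo conjugation.

In section 2 of [BK], Bezrukavnikov and Kazhdan conjecture that (1) is bijective, and that the analogue of $\cK_G$ for a single regular semisimple class has dimension one. They treat the first statement for $PGL(2)$, and the second when the centralizer has split rank at most one. We know of no other cases. We prove both statements for every $G$ (Theorem 4.2). We deduce a Paley--Wiener theorem (Theorem 4.4): the compactly supported weighted characters ${}^c\phi_M$ of [W8] give an isomorphism
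$$(2)\qquad \cK_G\simeq\bigoplus_M I_{cusp}(M)^{W(M)},$$
where $M$ runs over the conjugacy classes of Levi subgroups.

Our results have two limits. The field has characteristic zero. Also, [BK] contains a further conjecture, which describes certain elements of $\cK_G$ as Chern characters in Hochschild homology. We obtain the existence and uniqueness of elements with the predicted weighted orbital integrals (4.3), but we do not prove that description.

The difficulty is that $\cK$ is a kernel, and coinvariants do not commute with kernels. Our approach loosely resembles that of [W8], which combines two constructions, neither sufficient alone. The first goes back to Arthur [A2] and works at infinity: one expands chamber by chamber and glues the expansions by a partition of unity. The second works with germs at each semisimple element. Here we organize the constant terms along all chambers and their faces into a complex $C$ with $\rH^0(C)=\cK$. At infinity we prove an exactness statement over the star of a facet. It allows us to identify $\cK_G$ with a hyperhomology group of $C$, which can then be studied through its germs. The partition of unity itself appears in (2).

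Several ideas are borrowed. The complex is modelled on the one defining the Aubert involution. Lemma 2.1 is a form of Tits' theory of shadows ([T], chapter 12). The use of exponents in 2.3 is classical in continuous cohomology [BW]. The homogeneity argument of 3.4 descends from [HC], in the form using the Weil representation found for instance in [AG]. The lifting in 4.3 extends to non-elliptic elements a construction of [W1].

The complex is defined in section 1. Section 2 studies it at infinity and section 3 near a semisimple element. The last section combines the two.

\section{The complex of constant terms}

\subsection{Notation}
An algebraic group and its group of $F$-points are denoted by the same letter, and its Lie algebra by the gothic letter. We write $A_H$ for the split component of the centre of $H$, and $\cS(X)$ for the locally constant compactly supported functions on $X$. As in [BZ], a nondegenerate $\cS(X)$-module is regarded as a sheaf on $X$, so that exactness can be checked on stalks.

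Fix a maximal split torus $A_0$ and a minimal parabolic subgroup $B=M_0U_0$ containing it. Let $S$ be the set of simple relative roots, viewed as a Dynkin graph. For $I\subset S$, let $P_I=M_IU_I$ be the standard parabolic subgroup such that $M_I$ has simple roots $S-I$. Its conjugates are said to have type $I$, and they form a compact space $\cP_I$. For $D\subset S$, let $G_D$ be the group generated by the root subgroups attached to $\pm D$, and $W_D$ its Weyl group. Let $\partial D$ be the set of nodes outside $D$ that are joined to $D$.

Two parabolic subgroups $P$ and $Q$ are adjacent if $P\cap Q$ is parabolic. This is equivalent to $U_P\subset Q$, and also to $U_Q\subset P$. If $Q=LU$ is standard, the elements of $\cP_I$ adjacent to $Q$ are the $L$-conjugates of $P_I$.

We let $G^\flat$ be either $G/A_G$ or the simply connected cover $G_{sc}$ of the derived group. It acts on $G$ by conjugation, and we put ${}^gf(y)=f(g^{-1}yg)$. For $H\subset G$ of maximal rank, $H^\flat$ is the corresponding subgroup of $G^\flat$.

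We denote by $\rH_p$ the derived functors of coinvariants on smooth representations. They commute with filtered direct limits and satisfy the K\"unneth formula. We use the following standard facts, cf. [BB] and [BW], chapter X.

(1) If $\Gamma$ is unimodular and $\Gamma'$ is a closed subgroup with modulus $\delta$, then $\rH_p(\Gamma,{\rm ind}_{\Gamma'}^\Gamma N)=\rH_p(\Gamma',N\otimes\delta^{-1})$. Induction is compact and unnormalized.

(2) If $U$ is a finite or unipotent normal subgroup of $\Gamma$, then $\rH_p(\Gamma,N)=\rH_p(\Gamma/U,N_U)$. If $\Gamma'$ is closed, normal and cocompact, then $\rH_p(\Gamma,N)=\rH_p(\Gamma',N)_\Gamma$.

(3) If $\Gamma$ is semisimple, then $\rH_p(\Gamma,\C)=0$ for $p>0$. If $\Gamma$ is a torus of split rank $a$, then $\rH_p(\Gamma,\C)=\Lambda^p\C^a$.

For a bounded cochain complex $C$, the hyperhomology $\bH_p(\Gamma,C)$ is the abutment of two spectral sequences, with terms $\rH_{p+j}(\Gamma,C^j)$ and $\rH_{p+j}(\Gamma,\rH^j(C))$.

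\subsection{The map $\theta$}
Put $\langle f,\varphi\rangle=\int_Gf\varphi$. The next lemma is known; we include its short proof.

\ass{Lemma}{For $f\in\cK$ and $\varphi\in\cS(G)$, the function $g\mapsto\langle{}^gf,\varphi\rangle$ has compact support in $G/A_G$.}

Proof. By the Cartan decomposition, it suffices to show that $\int f(y)\varphi(aya^{-1})\,dy=0$ when $a\in A_0$ is dominant and $|\alpha(a)|$ is large for some $\alpha\in S$. Let $\bar P=M\bar U$ be opposite to $P_{\{\alpha\}}$. Let $K$ be a compact open subgroup under which $f$ and $\varphi$ are bi-invariant. The function $y\mapsto\varphi(aya^{-1})$ is right invariant under $\bar U_a=a^{-1}(K\cap\bar U)a$, and these groups exhaust $\bar U$. So it is enough to prove that $\int_{\bar U_a}f(yu)\,du=0$ whenever $f(y)\varphi(aya^{-1})\neq0$.

Let $v$ span a line with stabilizer $\bar P$ in an irreducible algebraic representation. The vector $aya^{-1}v$ is bounded, so the weight components of $yv$ outside $Fv$ are $O(|\alpha(a)|^{-1})$. Hence $y=kp$ with $k\in K$ and $p\in\bar P$. Our integral is then $\int_{\bar U}f(pu)\,du$, which is zero. $\square$

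\bigskip

We can therefore define an invariant distribution
$$\theta_f(\varphi)=\int_{G/A_G}\langle{}^gf,\varphi\rangle\,dg .$$
It depends only on the class of $f$ in $\cK_G$.

A quasi-character is an invariant locally integrable function $\theta$ with the following property. For each semisimple $x$, with connected centralizer $H$, the function $X\mapsto\theta(x\exp X)$ agrees near $0\in\fh$ with a linear combination of Fourier transforms of nilpotent orbital integrals. We write $QC_c(G)$ for the space of those whose support has relatively compact image in $(G/\!/G)(F)$. We quote two results.

(1) For $f\in\cK$, we have $\theta_f\in QC_c(G)$. If $\gamma$ is strongly regular in $G$ and elliptic in a Levi subgroup $M$, then $|\Delta_G(\gamma)|^{1/2}\theta_f(\gamma)$ is a nonzero constant times the weighted orbital integral $J_M(\gamma,f)$. Here $\Delta_G$ is the Weyl discriminant, and the constant depends only on $M$ when measures are suitably normalized. See [W1], section 5, and [BP], section 5.5.

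(2) For every linear combination $\vartheta$ of Fourier transforms of nilpotent orbital integrals on ${\mathfrak g}$, there is $f\in\cK$ such that $\theta_f(\exp X)=\vartheta(X)$ near $0$. See [W1], section 6.

\subsection{Definition of the complex $C$}
For a parabolic subgroup $P=MU$, let $\cS_P$ be the quotient of $\cS(G)$ by the functions $f$ such that $\int_Uf(pu)\,du=0$ for all $p\in P$. Under conjugation by $P$ we have $\cS_P\simeq\cS(M)\otimes\delta_P$. In particular $A_M$ acts on $\cS_P$ by $\delta_P$. If $P'\subset P$, then $\cS_{P'}$ is a quotient of $\cS_P$.

Put $C^I={\rm ind}_{P_I}^G\cS_{P_I}$. This is the quotient of the constant sheaf $\cS(G)$ on $\cP_I$ whose stalk at $P$ is $\cS_P$. For $I\subset I'$, pull-back along $\cP_{I'}\to\cP_I$ induces a map $C^I\to C^{I'}$. With the simplicial signs given by an ordering of $S$, we obtain a complex
$$C^j=\bigoplus_{|I|=j}C^I,\qquad C^0=\cS(G),\qquad \rH^0(C)=\cK .$$

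A quotient of a constant sheaf is determined by its stalks. We may therefore speak of the complex attached to the family $(\cS_P)$, and likewise for the other families of quotients of a fixed space that occur below.

\subsection{Localization}
A domain is an open and closed subset of $G$ that is stable under $G^\flat$. An element lies in a domain if and only if its semisimple part does. For $p\in P$, the orbit closures of the elements of $pU_P$ have a point in common. Hence the characteristic function $1_\Omega$ of a domain acts on $C$, and so on $\bH_p(G^\flat,C)$.

The support of a class $v\in\bH_p(G^\flat,C)$ is the complement of the union of the domains $\Omega$ such that $1_\Omega v=0$. A chain representing $v$ involves finitely many compactly supported functions, and finitely many domains cover their supports. It follows that

(1) if the support of $v$ contains no semisimple element, then $v=0$.

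Let $x$ be semisimple, with connected centralizer $H$ and stabilizer $Z$ in $G^\flat$. We recall Harish-Chandra's descent, cf. [HC] and [W1], section 3. There are arbitrarily small open and closed neighbourhoods $\omega$ of $0$ in $\fh$, stable under $H$ and $Z$, such that $(g,X)\mapsto gx\exp(X)g^{-1}$ identifies $G^\flat\times^Z\omega$ with a domain $\Omega$. Its Jacobian is constant. For $X\in\omega$, the centralizer of $x\exp X$ is contained in that of $x$.

If $y=x\exp X$ lies in a parabolic subgroup $P$, then so does $x$. Indeed, a maximal torus of $P$ containing the semisimple part of $y$ lies in $H$, and hence contains $x$. With $U=U_P$ and $U_H=U\cap H$, we then have $yU\simeq U\times^{U_H}yU_H$ and
$$(2)\qquad\int_Uf(yu)\,du=j\int_{U/U_H}\int_{U_H}f(nyvn^{-1})\,dv\,dn,\qquad j>0 .$$

Let $T$ be a maximal torus. Denote by $\cK(G/T)$ the space of $\phi\in\cS(G/T)$ such that $\int_{U_P}\phi(gu)\,du=0$ for all $g\in G$ and all proper $P\supset T$. Take $x\in T$ strongly regular and $G^\flat=G/A_G$. Then (2) gives
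$$(3)\qquad 1_\Omega\cK=\cK(G/T)\otimes\cS(\omega).$$
So $\cK(G/T)$ is the analogue of $\cK$ for the conjugacy class of $x$. For $\phi\in\cK(G/T)$ and $\phi'\in\cS(G/T)$, Lemma 1.2 shows that $g\mapsto\int_{G/T}\phi(g^{-1}y)\phi'(y)\,dy$ has compact support in $G/A_G$. Its integral is an invariant linear form in $\phi'$, so it equals $c_T(\phi)\int\phi'$ for a number $c_T(\phi)$. The form $c_T$ is invariant, and in the coordinates (3)
$$(4)\qquad\theta_{\phi\otimes h}(x\exp X)=c_T(\phi)h(X).$$
Apply 1.2(2) with $\vartheta=1$, and take $x$ close to $1$. We obtain

(5) $c_T\neq0$ for every $T$.

\section{The complex at infinity}

\subsection{A combinatorial lemma}
Fix $I_0\subset S$ and write $Q=P_{I_0}=LU$. Let $\bar\fu$ be opposite to $\fu$. For $g\in G$ and $Y\in\bar\fu$, let $\Sigma(g,Y)$ be the set of parabolic subgroups $P$ adjacent to $Q$ such that $P\cap gQ\neq\emptyset$ and $Y\in\fp$.

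For $D\subset S$, put $I_D=\partial D\cup(I_0-D)$ and $D^\perp=S-(D\cup I_D)$. No edge joins $D$ to $D^\perp$, and $G_{D^\perp}\subset L$. Let $\Sigma_D$ be the set of parabolic subgroups adjacent to $P_{I_D}$ whose type does not meet $D$. Its elements of type $I$ form the orbit of $P_I$ under $G_{D^\perp}$. They all contain $G_D$ and are adjacent to $Q$.

\ass{Lemma}{The set $\Sigma(g,Y)$ is conjugate under $L$ to $\Sigma_D$ for some $D$. Some element of $gQ$ belongs to every $P\in\Sigma(g,Y)$.}

Proof. Choose an absolutely irreducible algebraic representation $V$ over $F$, and $v\in V$ such that $Q$ is the stabilizer of $Fv$. Put $V_P=V^{U_P}$. If $P=P(\lambda)$ is defined by a cocharacter $\lambda$, then $V_P$ is the eigenspace of $\lambda$ of largest weight.

The group $P$ is adjacent to $Q$ if and only if $v\in V_P$. Assume this holds. The conjugates of $Q$ adjacent to $P$ form one $P$-orbit, so $P\cap gQ\ne\emptyset$ if and only if $gv\in V_P$. Next, take $\lambda$ with values in $L$ and decompose $Y$ under $\lambda$. As $Y\mapsto Yv$ is injective on $\bar\fu$, we see that $Y\in\fp$ if and only if $Yv\in V_P$. Thus $\Sigma(g,Y)$ is the set of $P$ such that $V_P$ contains $v$, $gv$ and $Yv$.

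Choose $P$ in this set with $\dim V_P$ minimal. After conjugation by $L$, we have $P=P_I$. Let $P'$ be another element of the set. Write $P=P(\lambda)$ and $P'=P(\lambda')$, with $\lambda$ and $\lambda'$ in a common split torus. The space $V_P\cap V_{P'}$ is nonzero, so it equals $V_{P(\lambda+\lambda')}$. By minimality it equals $V_P$. Hence
$$(1)\qquad\Sigma(g,Y)=\{P';\ V_{P_I}\subset V_{P'}\}.$$

Let $D$ be the union of the components of $S-I$ that meet $I_0$. Then $I_D\subset I$ and $P_IQ=G_DQ$, and $V_{P_I}$ is spanned by $G_Dv$. This gives $\Sigma_D\subset\Sigma(g,Y)$. Both sets are stable under $P_I$. For the reverse inclusion we may therefore take $P'=P(\lambda')$ in (1) with $\lambda'$ a cocharacter of $A_0$. The space $V_{P'}$ contains $W_Dv$, so

(2) $\langle\beta,\lambda'\rangle\geq0$ for every root $\beta$ that is $W_D$-conjugate to a root of $U$.

Let $D_1$ be a component of $D$. Let $\beta$ be a root in the span of $D_1$, or a positive root whose support meets $\partial D_1$. Its $W_{D_1}$-dominant conjugate $\beta^+$ is positive, and its support meets $D_1\cup\partial D_1$. This support contains $D_1$. Otherwise some node of $D_1$ would be outside the support and joined to it, and would pair negatively with $\beta^+$. Since $D_1$ meets $I_0$, the root $\beta^+$ occurs in $U$.

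So (2) applies to all roots in the span of $D$ and to all roots of $U_{I_D}$. Hence $\lambda'$ vanishes on $D$ and $P'$ is adjacent to $P_{I_D}$. The dominant conjugate of $\lambda'$ is obtained by an element of $W_D\times W_{D^\perp}$, so it also vanishes on $D$. This shows that $P'\in\Sigma_D$.

Finally $g\in G_DQ$, and $G_D$ is contained in every element of $\Sigma_D$. $\square$

\subsection{Gluing over a star}
Let $I_0\subset I_1\subset S$ and $Q=P_{I_0}=LU$. Consider the family equal to $\cS_P$ when $P$ is adjacent to $Q$ and has type contained in $I_1$, and to $0$ otherwise. The complex $C(I_0,I_1)$ attached to it is a quotient of $C$. We assume that

(1) $I_1-I_0$ is a union of components of $S-I_0$, each of them joined to $I_0$.

\ass{Proposition}{Under this hypothesis, $\rH^j(C(I_0,I_1))=0$ for $j\geq1$.}

Proof. We argue by induction on $|S|$. If $I_0$ is empty, so is $I_1$, and the complex is concentrated in degree $0$. Suppose $I_0\neq\emptyset$.

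For $P$ adjacent to $Q$ we have $U_P\subset Q$. The complex is therefore a sheaf on $G/Q$, and we may pass to its stalk at a point $gQ$. By Lemma 2.1, we can choose $g$ in all the elements of $\Sigma(g,0)$. After left translation by $g$, the stalk is attached to a family of quotients of $\cS(Q)$. For $P\in\Sigma(g,0)$ of type contained in $I_1$, the quotient is given by restriction to $P\cap Q$ followed by integration along the cosets of $U_P$. For the other $P$ it is zero.

For such a $P$, put $P_L=P\cap L$ and $N_P=U_P\cap U$. We have $P\cap Q=P_LU$ and $U_P=U_{P_L}N_P$, and $N_P$ is normal in $U$. For $l\in P_L$ and $u\in U$, the coset $luU_P$ is the product of $lU_{P_L}$ and $uN_P$. So our quotient of $\cS(Q)=\cS(L)\otimes\cS(U)$ is
$$\cS^L_{P_L}\otimes\cS(U)_{N_P},$$
where the exponent $L$ indicates the ambient group.

The exponential map and the Fourier transform identify $\cS(U)$ with $\cS(\bar\fu)$. The quotient $\cS(U)_{N_P}$ becomes restriction to the annihilator of ${\mathfrak n}_P$, which is $\bar\fu\cap\fp$. Our complex is now a sheaf on $\bar\fu$, and we pass to its stalk at a point $Y$. By Lemma 2.1, after conjugation by $L$, this stalk is attached to the following family of quotients of $\cS(L)$:

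(2) $\cS^L_{P_L}$ if $P\in\Sigma_D$ has type contained in $I_1$, and $0$ otherwise.

Suppose first that there is $\alpha\in I_0-D$. Among the $P$ occurring in (2), the map $P\mapsto P\cap P_{\{\alpha\}}$ is a homeomorphism from those whose type omits $\alpha$ onto those whose type contains it. It does not change $P_L$. The complex is the cone of an isomorphism, and is exact.

Suppose now that $I_0\subset D$. Put $S'=S-I_0$, $I_0'=\partial D\cap I_1$ and $I_1'=I_1-D$. Then $I_1'-I_0'=D^\perp\cap I_1$. We check (1) for these subsets of $S'$. A neighbour in $S'$ of a node of $D^\perp\cap I_1$ lies in $I_1$, by (1), and does not lie in $D$. So $I_1'-I_0'$ is a union of components of $S'-I_0'$. Let $E$ be one of them, and $E_1$ the component of $S'$ containing it. As $E_1$ is joined to $I_0\subset D$, it meets $D\cup\partial D$. Hence $E\neq E_1$, and $E$ is joined to $I_0'$.

The $P$ of type $I$ in (2) exist only for $I\subset I_1'$, and they form the orbit of $P_I$ under $G_{I_1'-I_0'}$. Therefore $P\mapsto P_L$ identifies our stalk with the complex $C(I_0',I_1')$ of the group $L$. The induction hypothesis applies to it. $\square$

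\subsection{A vanishing property}
\ass{Proposition}{Suppose that the derived group of $G$ is simply connected and almost simple over $F$, and take $G^\flat=G_{sc}$. Then $\rH_p(G^\flat,\rH^j(C))=0$ for $p\geq1$ and $j\geq1$.}

Proof. We may assume that $S$ is nonempty; it is then connected. We regard $A_0$ and the parabolic subgroups as subgroups of $G^\flat$ when they act. We first prove that

(1) no nontrivial irreducible subquotient $\pi$ of $C^\infty(G/B)$ is a subquotient of $\rH^j(C)$, for $j\geq1$.

By Casselman's description of these subquotients ([BW] X.4), the contragredient of $\pi$ is a quotient of $C^\infty(G/Q)$ for a proper standard $Q=P_{I_0}$. So $\pi$ embeds in ${\rm ind}_Q^G\delta_Q$, and the character $\delta_Q$ of $A_0$ is a quotient of $\pi_{U_0}$.

The pair $(I_0,S)$ satisfies 2.2(1). Let $C'$ be the kernel of $C\to C(I_0,S)$. It is a complex of $B$-modules, and $\rH^j(C')\to\rH^j(C)$ is surjective by Proposition 2.2. If (1) fails, then $\delta_Q$ is a subquotient of the $A_0$-module $(C'^j)_{U_0}$.

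Filter $C'^j$ by Bruhat cells. Each graded piece is ${\rm ind}_{U_0\cap P}^{U_0}\cS_P$, for a parabolic subgroup $P=MU_P$ containing $A_0$ and not adjacent to $Q$. Choose $a\in A_M$ such that $|\beta(a)|>1$ for the roots $\beta$ of $U_P$. It acts on $\cS_P$ by $\delta_P(a)$. So it acts on the $U_0$-coinvariants of the piece by the scalar
$$\delta_P(a)\,\bigl|\det\bigl({\rm Ad}\,a\,|\,\fu_0/\fu_0\cap\fp\bigr)\bigr|=\prod_{\beta>0}\max(1,|\beta(a)|),$$
where roots are counted with multiplicity. If this scalar equals $\delta_Q(a)$, then $|\beta(a)|\geq1$ for every root of $U_Q$. That means $U_Q\subset P$, which is excluded. This proves (1).

It now suffices to show that $\rH_p(G^\flat,N)=0$ for $p\geq1$ and every finitely generated submodule $N$ of $\rH^j(C)$. We may assume that $N$ lies in the Bernstein block of the trivial representation. Let ${\mathfrak Z}$ be the centre of this block and ${\mathfrak n}$ the maximal ideal annihilating the trivial representation. The ring ${\mathfrak Z}$ is noetherian, and the vectors of $N$ fixed by a compact open subgroup form a finitely generated ${\mathfrak Z}$-module [Be].

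Each $N/{\mathfrak n}^kN$ has finite length, and its constituents are subquotients of $C^\infty(G/B)$. By (1) they are trivial. The group $G^\flat$ is perfect, so it acts trivially on $N/{\mathfrak n}^kN$. By Krull's intersection theorem, it acts trivially on the localization $N_{\mathfrak n}$. Since ${\mathfrak n}$ annihilates $\rH_p(G^\flat,N)$, this group equals $\rH_p(G^\flat,N_{\mathfrak n})$. It vanishes by 1.1(3). $\square$

\section{The complex near a semisimple element}

\subsection{A variant on Lie algebras}
In this section $G$ is arbitrary and either choice of $G^\flat$ is allowed. Let $H$ be a connected reductive subgroup of maximal rank. Let $\cP_I^H$ be the set of $P\in\cP_I$ that contain a maximal torus of $H$. It is a finite union of compact $H^\flat$-orbits. For such a $P$, the group $P\cap H$ is parabolic in $H$, with unipotent radical $U_P\cap H$.

Consider the quotient of $\cS(\fh)$ given by restriction to $\fp\cap\fh$ and integration along $\fu_P\cap\fh$. For $P\notin\cP_I^H$ we take the quotient $0$. Let $C_H$ be the complex attached to this family, and put $\bH_p(H)=\bH_p(H^\flat,C_H)$. Domains in $\fh$ and supports of classes are defined as in 1.4, and 1.4(1) remains true.

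\subsection{Descent}
\ass{Lemma}{(i) With the notation of 1.4, the space $1_\Omega\bH_p(G^\flat,C)$ is isomorphic to the space of $Z$-invariants in $1_\omega\bH_p(H)$.

(ii) Let $X\in\fh$ be semisimple, with centralizer $H'$ in $H$. There are domains $\Omega\subset\fh$ and $\omega\subset\fh'$ containing $X$, with $\Omega\simeq H^\flat\times^{H'^\flat}\omega$, such that $1_\Omega\bH_p(H)\simeq1_\omega\bH_p(H')$.

These isomorphisms commute with multiplication by the characteristic functions of the domains contained in $\Omega$.}

Proof. Consider the space $\tilde\Omega_I$ of pairs $(P,y)\in\cP_I\times\Omega$ with $y\in P$. Consider also the space $\tilde\omega_I$ of pairs $(P,X)\in\cP^H_I\times\omega$ with $X\in\fp$. By 1.4, we have $\tilde\Omega_I=G^\flat\times^Z\tilde\omega_I$.

Put $\tilde C={\rm ind}_Z^{G^\flat}(1_\omega C_H)$. Both $\tilde C^I$ and $1_\Omega C^I$ are quotients of $\cS(\tilde\Omega_I)$. The first is defined by integration along the sets $yU_H$ and their conjugates, the second by integration along the sets $yU$. By 1.4(2), the second is a quotient of the first. All the differentials come from pull-back, so we have a morphism of complexes $\tilde C\to1_\Omega C$.

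In degree $I$, it is a morphism of equivariant sheaves on $\cP_I$. Fix $P\in\cP_I$. Each coset $yU$ in $P\cap\Omega$ is fibred over $U/U_H$, and $U$ permutes the fibres transitively by conjugation. Hence 1.4(2) identifies the stalk $1_\Omega\cS_P$ with the $U$-coinvariants of the stalk of $\tilde C^I$ at $P$. By 1.1(1) and 1.1(2), the morphism induces an isomorphism on the homology of each term. So
$$1_\Omega\bH_p(G^\flat,C)\simeq\bH_p(G^\flat,\tilde C)\simeq\bH_p(Z,1_\omega C_H).$$
As $H^\flat$ is normal of finite index in $Z$, this proves (i).

For (ii), use the descent on the Lie algebra and the additive form of 1.4(2). An element $P$ of $\cP_I^H$ belongs to $\cP_I^{H'}$ if and only if $X\in\fp$, and the argument is unchanged. $\square$

\subsection{The case of a torus}
Let $H=T$ be a maximal torus and let $a$ be the split rank of $T^\flat$. The parabolic subgroups containing $T$ correspond to the cones of a complete simplicial fan in a real space of dimension $a$. Thus $C_T$ is the tensor product of $\cS({\mathfrak t})$ with the augmented cochain complex of a sphere of dimension $a-1$. The latter has cohomology $\C$, in degree $a$ only. The group $T^\flat$ acts trivially, and 1.1(3) gives
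$$(1)\qquad\bH_p(T)=\cS({\mathfrak t})\otimes\Lambda^{p+a}\C^a .$$
This space is zero for $p>0$, and is isomorphic to $\cS({\mathfrak t})$ for $p=0$.

\subsection{A density property}
\ass{Proposition}{A class in $\bH_p(G^\flat,C)$, or in $\bH_p(H)$, whose support has empty interior is zero. Moreover $\bH_p(G^\flat,C)=0$ for $p>0$.}

Proof. By Lemma 3.2(i) and 1.4(1), the first assertion for $G$ follows from the assertion for the groups $H$. It implies the last one, because for $p>0$ no regular semisimple element lies in the support of a class, by 3.3(1).

We treat $\bH_p(H)$ by induction on $\dim H$. For a torus, the result follows from 3.3(1). Otherwise, write $\fh=\fz\oplus\fh_1$, where $\fz$ is the centre and $\fh_1\neq0$ is the derived algebra. Let $v$ be a class whose support has empty interior. By Lemma 3.2(ii) and induction, every semisimple element of this support lies in $\fz$. By 1.4(1),

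(1) $v=1_\Omega v$ for every domain $\Omega\supset\fz$.

Let $q$ be the Killing form of $\fh_1$ and $\psi$ a nontrivial character of $F$. The metaplectic cover of $SL_2(F)$ acts smoothly on $\cS(\fh)=\cS(\fz)\otimes\cS(\fh_1)$, by the Weil representation of $q$. This action commutes with $H^\flat$. It is generated, up to scalars, by the Fourier transform on $\fh_1$ and by the multiplications $n(b)$ by $\psi(bq)$, for $b\in F$. A lift of ${\rm diag}(t,t^{-1})$ acts, up to a scalar of modulus one, by
$$R_tf(X_0+X_1)=|t|^{\dim\fh_1/2}f(X_0+tX_1),\qquad X_0\in\fz,\ X_1\in\fh_1 .$$
The generators preserve the kernels of the quotients defined in 3.1, because $\fp\cap\fh_1$ is the orthogonal of $\fu_P\cap\fh$ in $\fh_1$. So the metaplectic group acts smoothly on $C_H$ and on $\bH_p(H)$.

The set where $\psi(bq)=1$ is a domain containing $\fz$. By (1), every $n(b)$ fixes $v$. The stabilizer of $v$ is also open, so it maps onto $SL_2(F)$. Fix a square $t=s^2$ with $|t|\neq1$. We conclude that

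(2) $R_tv=\zeta v$ with $|\zeta|=1$.

Let $C_H^{nil}$ be the direct limit of the complexes $1_\Omega C_H$ as the domain $\Omega$ shrinks around $\fz$. It is obtained by restricting functions to the sum of $\fz$ and the nilpotent cone. By (1), it suffices to show that $v$ has zero image in $\bH_p(H^\flat,C_H^{nil})$. By (2), this will follow from

(3) on $\bH_p(H^\flat,C_H^{nil})$, the operator $R_t$ is annihilated by a polynomial with no root of modulus one.

We use the spectral sequence of 1.1, then 1.1(1), and then the filtration by nilpotent orbits. This reduces (3) to the spaces $\cS(\fz)\otimes\rH_k(M^\flat,\cS({\cal O}))$. Here $M$ is a Levi subgroup of $H$ and ${\cal O}$ is a nilpotent $M^\flat$-orbit in $\fm_1=\fm\cap\fh_1$. On $\cS({\cal O})$, the operator $R_t$ sends $f$ to $|t|^{\dim\fm_1/2}f(t\,\cdot)$.

Let $e\in{\cal O}$, with stabilizer $Z_e$, and let $\lambda$ be a Jacobson--Morozov cocharacter for $e$. Dilation by $t$ on ${\cal O}=M^\flat/Z_e$ is right translation by $\lambda(s)$. The group $Z_e$ is unimodular. It is the semidirect product of a unipotent group and of a reductive group $Z_e'$ that commutes with $\lambda$. By 1.1(1) and 1.1(2),
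$$\rH_k(M^\flat,\cS({\cal O}))=\rH_k(Z_e,\C)=\rH_k(Z_e',\C),$$
and conjugation by $\lambda(s)$ acts trivially on this space. So $f\mapsto f(t\,\cdot)$ acts only through its effect on the invariant measure of ${\cal O}$, that is, by $|t|^{-\dim{\cal O}/2}$. Hence $R_t$ acts by $|t|^{(\dim\fm_1-\dim{\cal O})/2}$. The integer $\dim\fm_1-\dim{\cal O}$ is at least the rank of $\fh_1$, which is positive. This proves (3). $\square$

\section{The main theorem and the maps ${}^c\phi_M$}

\subsection{Comparison of $\cK$ and $C$}
\ass{Proposition}{For every $G$ and either choice of $G^\flat$, we have $\rH_p(G^\flat,\rH^j(C))=0$ for $p\geq1$ and $j\geq0$. The natural map $\cK_{G^\flat}\to\bH_0(G^\flat,C)$ is bijective.}

Proof. Suppose that the vanishing holds for $j\geq1$. The spectral sequence then gives $\rH_p(G^\flat,\cK)\simeq\bH_p(G^\flat,C)$ for all $p\geq0$. This yields the last assertion and, by Proposition 3.4, the vanishing for $j=0$. In particular, the proposition holds in the situation of 2.3.

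In general, 1.1(2) allows us to take $G^\flat=G_{sc}$. Write $G_{sc}=\prod G_i$ with the $G_i$ almost simple, and let $\iota:G_{sc}\to G$ be the natural map. The complex $C$ is a sheaf on the abelian group $G(F)/\iota(G_{sc}(F))$. It is enough to prove the vanishing for its stalk at a coset $\Xi=\iota(G_{sc}(F))\gamma$.

Let $G_i'$ be a $z$-extension of the adjoint group $G_{i,ad}$. Its derived group is $G_i$, and it maps onto $G_{i,ad}$ on $F$-points. Choose $\gamma_i\in G_i'$ with the same image as $\gamma$ in $G_{i,ad}$. The map
$$\prod G_i\gamma_i\to\Xi,\qquad(g_i\gamma_i)\mapsto\iota((g_i))\gamma$$
is the quotient by a finite central subgroup. It respects conjugation by $G_{sc}$, membership in parabolic subgroups and translation by their unipotent radicals. So the stalk at $\Xi$ is a direct summand of the tensor product of the stalks at $G_i\gamma_i$ of the complexes of the $G_i'$. The vanishing holds for each factor and all $j\geq0$, by the first paragraph. The K\"unneth formula completes the proof. $\square$

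\subsection{Statement, and proof of injectivity}
\ass{Theorem}{Let $G$ be a connected reductive group over a finite extension of ${\mathbb Q}_p$.

(i) For every maximal torus $T$, the space $\cK(G/T)_G$ has dimension one, and $c_T$ is a basis of its dual.

(ii) The map $\theta:\cK_G\to QC_c(G)$ is bijective.}

Proof of (i) and of injectivity. Take $G^\flat=G/A_G$, and identify $\cK_G$ with $\bH_0(G^\flat,C)$ by Proposition 4.1. Let $x\in T$ be strongly regular, and choose $\omega$ and $\Omega$ as in 1.4. Combining 1.4(3), Lemma 3.2(i) and 3.3(1), we get isomorphisms of $\cS(\omega)$-modules
$$\cK(G/T)_G\otimes\cS(\omega)\simeq1_\Omega\cK_G\simeq\cS(\omega).$$
So $\cK(G/T)_G$ has dimension one, and (i) follows from 1.4(5).

Now suppose that $\theta_f=0$. By (i) and 1.4(4), the class of $1_\Omega f$ is zero. So the support of the class of $f$ contains no strongly regular element, and has empty interior. By Proposition 3.4, this class is zero. $\square$

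\subsection{Proof of surjectivity}
Let $\theta\in QC_c(G)$. The semisimple elements lying over a compact subset of $(G/\!/G)(F)$ are conjugate into a compact subset of $G$. Also $\theta_{1_\Omega f}=1_\Omega\theta_f$ for every domain $\Omega$. By a partition into domains, it is therefore enough to prove that

(1) for each semisimple $x$, there is $f\in\cK$ such that $\theta_f=\theta$ on a domain containing $x$.

We use the notation of 1.4, with $Z$ now the centralizer of $x$ in $G$. Put $A=A_H$ and $\omega_x=x\exp\omega$. Apply 1.2(2) to $H$ and translate by $x$, which is central in $H$. After shrinking $\omega$, we obtain a weightless function $h$ on $H$, supported in $\omega_x$, such that $\theta_h=\theta$ on $\omega_x$.

Choose an elliptic maximal torus $T$ of $H$, so that $T/A$ is compact. By 1.4(5), there is $\phi\in\cK(G/T)$ with $c_T(\phi)\neq0$. We regard $\phi$ as an element of $\cS(G/A)$. For $\phi'\in\cS(G/A)$ and $h'\in\cS(\omega_x)$, define $[\phi',h']\in\cS(\Omega)$ by
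$$[\phi',h'](gyg^{-1})=\int_{Z/A}\phi'(gz)h'(z^{-1}yz)\,dz,\qquad g\in G,\ y\in\omega_x .$$
These functions span $\cS(\Omega)$. Put $f=[\phi,h]$.

We claim that $f\in\cK$. Replacing $\phi$ by a left translate, it suffices to consider $\int_Uf(yu)\,du$, where $y\in\omega_x$ lies in a proper parabolic subgroup $P$ with unipotent radical $U$. By 1.4(2), this integral is a multiple of
$$\int_{U/U_H}\int_{Z/A}\phi(nz)\int_{U_H}h(z^{-1}yvz)\,dv\,dz\,dn .$$
If $U_H\neq1$, the inner integral vanishes because $h$ is weightless. If $U_H=1$, then $P\supset H$. So $z^{-1}Pz\supset T$ for every $z\in Z$, and $\int_U\phi(nz)\,dn=0$. This proves the claim.

Let $\varphi=[\phi',h']$. In the following formulas, $\doteq$ means equality up to a positive constant independent of $\varphi$ and $g$. Unfolding gives
$$\langle{}^gf,\varphi\rangle\doteq\int_{Z/A}\langle{}^zh,h'\rangle\int_{G/A}\phi(g^{-1}g_1z)\phi'(g_1)\,dg_1\,dz .$$
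By Lemma 1.2 for $H$, only a compact set of $z$ contributes. The inner integral is locally constant in $z$ and compactly supported in $g\in G/A_G$. Its integral over $g$ is $c_T(\phi)\int\phi'$, up to a constant that depends only on the measures. Since $\theta_h=\theta$ is $Z$-invariant on $\omega_x$, we find
$$\theta_f(\varphi)\doteq c_T(\phi)\int_{G/A}\phi'\cdot\int_{\omega_x}\theta h'\doteq c_T(\phi)\int_G\theta\varphi .$$
A scalar multiple of $f$ satisfies (1). This completes the proof of Theorem 4.2. $\square$

\bigskip

{\bf Remark.} Suppose that $G$ is semisimple, and let $G_c$ be the domain of compact elements. Let $\pi$ be a representation of finite length, with character $\Theta_\pi$. By [HC], the function $1_{G_c}\Theta_\pi$ belongs to $QC_c(G)$. So exactly one class in $\cK_G$ has this function as its image under $\theta$. For $\pi$ supercuspidal, Arthur [A1] showed that a matrix coefficient represents such a class.

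\subsection{A Paley--Wiener theorem}
For a Levi subgroup $M$, put $I(M)=\cS(M)_M$ and $W(M)=N_G(M)/M$. Let $I_{cusp}(M)$ be the subspace of classes whose proper constant terms vanish. Such a class is determined by its normalized orbital integrals $I^M(\gamma,\cdot)$ at the elliptic $\gamma$ that are strongly regular in $G$.

Fix a special maximal compact subgroup $K_0$ in good position relative to $M_0$. For each $M\supset M_0$, fix a partition of unity $(\omega_P)$ adapted to the chambers of ${\cal A}_M$, as in [W8] 1.1. Proposition 1.3 of [W8] defines a map ${}^c\phi_M:\cS(G)\to I(M)$. For an elliptic tempered representation $\pi$ of $M$, it satisfies
$${\rm tr}\,\pi({}^c\phi_M(f))=\sum_{X\in{\cal A}_{M,F}}\sum_P\omega_P(X)\int_{\nu_P+i{\cal A}^*_{M,F}}J_M(\pi_\lambda,f)e^{-\langle\lambda,X\rangle}\,d\lambda .$$
Here $P$ runs over the parabolic subgroups with Levi component $M$, the point $\nu_P$ lies deep in the chamber of $P$, and $J_M(\pi_\lambda,f)$ is the weighted character. The partition of unity makes ${}^c\phi_M(f)$ compactly supported, which Arthur's original map $\phi_M$ does not achieve.

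Formulas 1.4(2) and 1.4(1) of [W8] express the failure of invariance of ${}^c\phi_M(f)$, and its proper constant terms. They do so linearly in terms of averages over $K_0$ of integrals $\int_{U_Q}f(k^{-1}luk)\,du$, with $Q$ proper. These integrals vanish for $f\in\c K$. So, on $\cK$, the map ${}^c\phi_M$ is invariant and takes its values in $I_{cusp}(M)$. As $K_0$ contains representatives of $W(M)$, transport of structure shows that these values are $W(M)$-invariant. Formula 1.9(1) of [W8] reads
$$(1)\qquad J_M(\gamma,f)=I^M(\gamma,{}^c\phi_M(f))+\sum_{L\supsetneq M}{}^cI_M^L(\gamma,{}^c\phi_L(f)),$$
for certain invariant distributions ${}^cI_M^L$ on $L$.

\ass{Theorem}{The map $f\mapsto({}^c\phi_M(f))_M$ induces an isomorphism
$$\cK_G\simeq\bigoplus_MI_{cusp}(M)^{W(M)},$$
where $M$ runs over representatives of the conjugacy classes of Levi subgroups.}

Proof. Suppose that all the ${}^c\phi_M(f)$ vanish. By (1) and 1.2(1), we have $\theta_f=0$. The class of $f$ is then zero by Theorem 4.2.

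For surjectivity we use descending induction on $\dim A_M$. Given $\varphi\in I_{cusp}(M)^{W(M)}$, it suffices to find $f\in\cK$ with two properties. First, ${}^c\phi_M(f)$ is a nonzero multiple of $\varphi$. Second, ${}^c\phi_L(f)=0$ for every $L$ not conjugate to $M$ with $\dim A_L\leq\dim A_M$.

We quote two facts from section 2 of [W2]: every element of $I_{cusp}(M)$ is represented by a weightless function on $M$, and parabolic induction preserves quasi-characters. Represent $\varphi$ by a weightless function, and let $\theta\in QC_c(G)$ be induced from its quasi-character. For the $L$ just described, $\theta$ vanishes at the strongly regular elements that are elliptic in $L$, since they are not conjugate into $M$. For $\gamma$ elliptic in $M$, the invariance of $\varphi$ under $W(M)$ shows that $|\Delta_G(\gamma)|^{1/2}\theta(\gamma)$ is a fixed nonzero multiple of $I^M(\gamma,\varphi)$.

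By Theorem 4.2, we have $\theta=\theta_f$ for some $f\in\cK$. Apply (1) and 1.2(1) to the groups $L$, in order of increasing $\dim A_L$. Each ${}^c\phi_L(f)$ is cuspidal with vanishing elliptic orbital integrals, and so is zero. For $M$ itself, (1) then reduces to its first term. Hence ${}^c\phi_M(f)$ is a nonzero multiple of $\varphi$. $\square$

\bigskip

{\bf Bibliography.}

\medskip

[AG] A. Aizenbud, D. Gourevitch: {\it Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. 149 (2009)

[A1] J. Arthur: {\it The characters of supercuspidal representations as weighted orbital integrals}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987)

[A2] J. Arthur: {\it The invariant trace formula I. Local theory}, J. Amer. Math. Soc. 1 (1988)

[Be] J. Bernstein: {\it Le ``centre'' de Bernstein}, edited by P. Deligne, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984

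[BZ] J. Bernstein, A. Zelevinsky: {\it Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976)

[BP] R. Beuzart-Plessis: {\it A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case}, Ast\'erisque 418 (2020)

[BK] R. Bezrukavnikov, D. Kazhdan: {\it Character values and Hochschild homology}, in Representations of reductive groups, Proc. Sympos. Pure Math. 101 (2019)

[BB] P. Blanc, J.-L. Brylinski: {\it Cyclic homology and the Selberg principle}, J. Funct. Anal. 109 (1992)

[BW] A. Borel, N. Wallach: {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000

[HC] Harish-Chandra: {\it Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, University Lecture Series 16, Amer. Math. Soc., 1999

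[T] J. Tits: {\it Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974

[W1] J.-L. Waldspurger: {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compositio Math. 146 (2010)

[W2] J.-L. Waldspurger: {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2e partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012)

[W8] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue VIII: l'application $\epsilon_{\tilde M}$ sur un corps de base local non-archim\'edien}, preprint 2014; chapter VIII of C. Moeglin, J.-L. Waldspurger, Stabilisation de la formule des traces tordue, Birkh\"auser, 2016

\end{document}
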